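\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\title[Weak near-unanimity in convex cores]{Weak near-unanimity in convex $\omega$-categorical cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HSP}{HSP}
\DeclareMathOperator{\id}{id}
\newcommand{\M}{\mathscr M}
\newcommand{\B}{{\bf B}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\A}{{\bf A}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Zp}{{\mathbb Z}_p}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\begin{abstract}
By a theorem of Mar\'oti and McKenzie, a finite idempotent algebra which satisfies any non-trivial identities has a weak near-unanimity term. For $\omega$-categorical model-complete cores, the corresponding statement is that a pseudo-Siggers polymorphism yields a pseudo weak near-unanimity polymorphism. It is false in general, and open for reducts of finitely homogeneous structures.

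We prove it for the reducts of finitely homogeneous Ramsey structures which have a \emph{convex basis}, and obtain such polymorphisms in all sufficiently large prime arities. In particular, when there is no algebraicity and imaginaries are weakly eliminated, an injective pseudo-Siggers polymorphism yields injective pseudo weak near-unanimity polymorphisms.

The proof needs no classification of reducts, and it applies when the canonical polymorphisms satisfy no non-trivial pseudo-identities. It combines equivariant degrees with tame congruence theory.
\end{abstract}

\maketitle

\section{Introduction}

Our result concerns identities in polymorphism clones, and the question behind it comes from constraint satisfaction. We first recall that question, and state the result in Section~\ref{sect:result}.

\subsection{The constraint satisfaction perspective}
A structure is \emph{finitely homogeneous} iff it is homogeneous in a finite relational signature; we call such a structure \emph{Ramsey} iff its automorphism group is extremely amenable~\cite{KPT}. A \emph{reduct} of $\Delta$ is a relational structure on the same domain whose relations are first-order definable in $\Delta$. An $\omega$-categorical structure is a \emph{model-complete core} iff each of its endomorphisms agrees on every finite set with an automorphism. Every $\omega$-categorical structure has the same constraint satisfaction problem as some model-complete core~\cite{Book}.

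A polymorphism $s$ of $\Gamma$ is \emph{pseudo-Siggers} iff there are endomorphisms $e_1,e_2$ such that
$$e_1s(x,y,x,z,y,z)=e_2s(y,x,z,x,z,y).$$
Barto and Pinsker~\cite{BartoPinsker} proved that an $\omega$-categorical model-complete core has such a polymorphism if and only if no pointwise stabilizer of a finite set in its polymorphism clone has a clone homomorphism to the projections. For cores of reducts of finitely bounded homogeneous structures, this is the conjectured criterion for polynomial-time tractability.

On finite domains the criterion has a more symmetric form: the existence of a \emph{weak near-unanimity} (WNU) polymorphism~\cite{MM}. Zhuk's proof of the finite-domain dichotomy~\cite{Zhuk} works with this form. Accordingly, a polymorphism $w$ of arity $n\geq 3$ is called \emph{pseudo-WNU} iff there are endomorphisms $e_1,\dots,e_n$ such that
\begin{equation}\label{eq:wnu}
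e_1w(y,x,\dots,x)=e_2w(x,y,x,\dots,x)=\dots=e_nw(x,\dots,x,y).
\end{equation}
Does a model-complete core with a pseudo-Siggers polymorphism have a pseudo-WNU polymorphism? See~\cite{BartoPinsker,Book} for this question. Barto, Bodor, Kozik, Mottet, and Pinsker~\cite{BBKMP} constructed an $\omega$-categorical counterexample. For reducts of finitely homogeneous structures, the case relevant to the tractability conjecture, the question has to our knowledge remained open.

\subsection{Weak near-unanimity in convex cores}\label{sect:result}
An \emph{imaginary} of $\Gamma$ is a class of an $\Aut(\Gamma)$-invariant equivalence relation on an invariant set of $n$-tuples. It is \emph{algebraic over} a finite set $A$ iff it has a finite orbit under the pointwise stabilizer of $A$. We call a relation \emph{pp-definable} iff it is empty or has a primitive positive definition; such relations are preserved by all polymorphisms.

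\begin{definition}
A \emph{convex basis} of an $\omega$-categorical structure $\Gamma$ is a pp-definable set $P\subseteq\Gamma$, together with pp-definable functions $\rho_1,\dots,\rho_r\colon\Gamma\to P$, such that:
\begin{itemize}
\item[(B1)] every $a\in\Gamma$ is algebraic over $\{\rho_1(a),\dots,\rho_r(a)\}$;
\item[(B2)] an imaginary which is algebraic over each of two finite subsets of $P$ is algebraic over their intersection;
\item[(B3)] the relation $\neq$ on $P$ is pp-definable, and some binary polymorphism is injective on $P^2$.
\end{itemize}
\end{definition}

The two extreme cases are $P=\Gamma$ with $\rho_1=\id$, and $P=\emptyset$ with $r=0$. The second is the case of finite structures.

\begin{thm}\label{thm:main}
For every finitely homogeneous Ramsey structure $\Delta$ there is a number $p_0$ with the following property. Let $\Gamma$ be a reduct of $\Delta$ which is a model-complete core and has a convex basis $P$. Then the following are equivalent.
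\begin{enumerate}
\item $\Gamma$ has a pseudo-Siggers polymorphism.
\item $\Gamma$ has a pseudo-WNU polymorphism.
\item For every prime $p>p_0$, the structure $\Gamma$ has a $p$-ary polymorphism which is injective on $P^p$ and satisfies~\eqref{eq:wnu} with self-embeddings $e_1,\dots,e_p$ of $\Delta$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:injective}
Let $\Delta_0$ be a structure without algebraicity which has weak elimination of imaginaries and a finitely homogeneous Ramsey expansion. Let $\Gamma$ be a reduct of $\Delta_0$ which is a model-complete core. If $\Gamma$ has an injective pseudo-Siggers polymorphism, then it has injective pseudo-WNU polymorphisms of all sufficiently large prime arities.
\end{cor}

Theorem~\ref{thm:main} answers the question for the cores it describes. It does not answer it for all reducts of finitely homogeneous structures; Section~\ref{sect:discussion} says what is left.

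\subsection{Related Work}
Pseudo-WNU polymorphisms have so far been obtained in two ways. If the canonical polymorphisms satisfy non-trivial identities on types, one can apply the finite theory to the types and lift the result~\cite{BPP}. Otherwise they have been extracted from a classification, notably for the reducts of $({\mathbb Q};<)$; see~\cite{Book,BodirskyRydval}. Theorem~\ref{thm:main} requires neither. The first method is unavailable as soon as a strict linear order and $\neq$ are pp-definable (Section~\ref{sect:examples}).

Several ingredients of the proof have precedents. The counting argument in Proposition~\ref{prop:selector} adapts the argument with ambiguous functions of Barto, Kompatscher, Ol\v{s}\'ak, Pham, and Pinsker~\cite{BKOPP}. Degrees of polymorphisms acting on complexes with a free group action come from promise constraint satisfaction~\cite{KOWZ,AFOTW}, and so does the idea of bounding the number of coordinates of non-zero degree by counting edges. The restrictions that Taylor operations impose on finite complexes were studied by Larose and Z\'adori~\cite{LZ} and by Meyer and Opr\v{s}al~\cite{MO}. The difficulty here is that a pseudo-Siggers polymorphism does not act on our finite complex. Only its canonizations do, and they need not satisfy any identities. We show that the identities survive in their degrees.

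\subsection{Outline of the paper}
Section~\ref{sect:canonical} introduces a set $\M$ of polymorphisms and shows that no coordinate of its members can be selected consistently. In Section~\ref{sect:components} we express a pseudo-WNU polymorphism locally as a constant tuple in a finite relation, and find a connected component of this relation which is invariant under the cyclic shift. In Section~\ref{sect:degrees} we show that in the absence of a constant tuple, degrees on that component would select a coordinate. Examples follow in Section~\ref{sect:examples}, and open cases in Section~\ref{sect:discussion}.

\subsection{Further conventions}
Structures are finite or countable, and finite structures count as $\omega$-categorical. Until the end of Section~\ref{sect:degrees} we fix $\Delta$, $\Gamma$, and a convex basis as in Theorem~\ref{thm:main}. We put $G:=\Aut(\Delta)$ and $H:=\Aut(\Gamma)$, so $G\subseteq H$. A subscript denotes a pointwise stabilizer. For finite $F$, the group $G_F$ and its finite powers are extremely amenable~\cite{BPT}.

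For maps $u,v\colon X\to\Gamma$ and a group $L$ acting on $\Gamma$, we write $u\equiv_L v$ iff on every finite subset of $X$ we have $v=\gamma u$ for some $\gamma\in L$. A tuple of maps is regarded as one map on the disjoint union of their domains. The variables of an operation may be indexed by any non-empty finite set. If $f$ has variables $I$ and $\pi\colon I\to J$, then the \emph{minor} $f^\pi$ is the operation $(x_j)_{j\in J}\mapsto f((x_{\pi(i)})_{i\in I})$. We write $\hat f(x):=f(x,\dots,x)$.

We use four standard facts, in which $X$ is a countable set.
\begin{itemize}
\item[(F1)] Every sequence of maps $u_j\colon X\to\Gamma$ has a subsequence for which there are $\gamma_j\in G$ such that $\gamma_ju_j$ converges pointwise. This is the compactness argument of~\cite[Section~2.2]{TopoBirkhoff}.
\item[(F2)] If $u_1\equiv_G\dots\equiv_G u_n$, then $e_1u_1=\dots=e_nu_n$ for some self-embeddings $e_i$ of $\Delta$~\cite{BPP}.
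\item[(F3)] Let an extremely amenable group $L$ act continuously on $X$, let $L'$ be oligomorphic on $\Gamma$, and let $u\colon X\to\Gamma$. Then the closure of $\{\beta u\alpha\mid\beta\in L',\alpha\in L\}$ contains a map $u'$ with $u'\alpha\equiv_{L'}u'$ for all $\alpha\in L$~\cite{BPT,Canonical}.
\item[(F4)] For all finite $F,A_0\subseteq\Gamma$ and all $\ell,c$ there is a finite $A\subseteq\Gamma$ with the following property. For every colouring of $A^\ell$ with $c$ colours there is $\gamma\in G_F$ such that $\gamma A_0\subseteq A$ and the colour of a tuple over $\gamma A_0$ depends only on its $G_F$-orbit~\cite{KPT}.
\end{itemize}

\section{Diagonally Canonical Polymorphisms and Selectors}\label{sect:canonical}

\subsection{Normalization}
Let $\M$ be the set of polymorphisms $f$ of $\Gamma$ such that $\hat f\equiv_G\id$ and which are \emph{diagonally canonical}, that is,
$$f(\gamma x_1,\dots,\gamma x_n)\equiv_G f(x_1,\dots,x_n)\qquad\text{for all }\gamma\in G.$$
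This set is closed under minors. For $f,g\in\M$ with variables $I,J$, define $f*g$ with variables $I\times J$ by
$$(f*g)((x_{ij})_{i,j}):=f\bigl((g((x_{ij})_{j\in J}))_{i\in I}\bigr).$$
Since $f$ is diagonally canonical, $f*g$ belongs to $\M$, and its $\equiv_G$-class depends only on those of $f$ and $g$. Its minor along the projection $I\times J\to J$ is $\hat f g\equiv_G g$. Moreover, $f\equiv_H f'$ implies $f*g\equiv_H f'*g$.

\begin{lem}\label{lem:normal}\
\begin{enumerate}
\item For every $n$ there is an $n$-ary member of $\M$ which is injective on $P^n$. If $\Gamma$ has a pseudo-Siggers polymorphism, then some $s\in\M$ satisfies $s(x,y,x,z,y,z)\equiv_H s(y,x,z,x,z,y)$.
\item Let $f,g_1,\dots,g_m\in\M$, where $m\geq1$, and suppose that $(f^{\pi_1},\dots,f^{\pi_m})\equiv_H(g_1,\dots,g_m)$. Then there is $f'\in\M$ with $f'\equiv_H f$ and $(f')^{\pi_j}\equiv_G g_j$ for all $j$.
\end{enumerate}
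\end{lem}
\begin{proof}
(1) Let $f$ be any polymorphism. As $\Gamma$ is a model-complete core, there are $h_j\in H$ such that $h_j\hat f$ converges to the identity. Applying (F1) to the $h_jf$ gives a polymorphism $f_1$ with $\hat f_1\equiv_G\id$. Applying (F3) to $f_1$, with $L=L'=G$ and the diagonal action on the domain, gives a member of $\M$. Both steps preserve injectivity on $P^n$ and the stated relation between two minors. A polymorphism which is injective on $P^n$ is obtained by iterating the one in (B3).

(2) Choose $h_j\in H$ which send the first tuple to the second on larger and larger finite sets. By (F1) we obtain a polymorphism $f_1\equiv_H f$ with $f_1^{\pi_j}\equiv_G g_j$. Apply (F3) as before. The equivalences persist because $f$ and the $g_j$ are diagonally canonical, and $\widehat{f'}\equiv_G\hat g_1\equiv_G\id$.
\end{proof}

Let $k\geq 2$ bound the arities in $\Delta$, and let $o_n$ be the number of $G$-orbits of $n$-tuples. If $g_1,\dots,g_m$ are binary minors of one member of $\M$, then the orbit of $(g_{j_1}(a_1,b_1),\dots,g_{j_k}(a_k,b_k))$ depends only on $j_1,\dots,j_k$ and on the orbit of $(a_1,b_1,\dots,a_k,b_k)$. By homogeneity, the number of $\equiv_G$-classes of such tuples $(g_1,\dots,g_m)$ is therefore at most
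\begin{equation}\label{eq:count}
o_k^{\,o_{2k}m^k}.
\end{equation}
We set $b:=\max(2,o_k^{\,o_{2k}})$ and $p_0:=b^{b^2}$.

\subsection{Selectors}
Let $L\in\{G,H\}$. An \emph{$L$-selector} assigns to every $f\in\M$ one of its variables $\xi(f)$, is constant on $\equiv_L$-classes, and satisfies $\xi(f^\pi)=\pi(\xi(f))$. An \emph{$L$-weighting} in a commutative monoid $W$ assigns to every $f\in\M$ with variables $I$ a non-zero vector $\mu(f)\in W^I$, is constant on $\equiv_L$-classes, and satisfies
$$\mu(f^\pi)_j=\sum_{\pi(i)=j}\mu(f)_i .$$
It is \emph{bounded} iff the supports of the vectors $\mu(f)$ have bounded size.

\begin{lem}\label{lem:bounded}
If there is a bounded $L$-weighting, then there is an $L$-selector.
\end{lem}
\begin{proof}
Choose $g\in\M$ such that $\mu(g)$ has a support of maximal size, and fix $j_0$ in this support. For all $f\in\M$ and all $j$ we have $\sum_i\mu(f*g)_{ij}=\mu(g)_j$. Thus for every $j$ in the support of $\mu(g)$ there is an $i$ with $\mu(f*g)_{ij}\neq0$, and by maximality this $i$ is unique. Let $\xi(f)$ be the $i$ which belongs to $j_0$. Then $\xi$ is constant on $\equiv_L$-classes, and it respects minors because $f^\pi*g=(f*g)^{\pi\times\id}$.
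\end{proof}

\begin{prop}\label{prop:selector}
If $\Gamma$ has a pseudo-Siggers polymorphism, then there is no $G$-selector.
\end{prop}
\begin{proof}
The two sides of the Siggers identity differ in every position. So by Lemma~\ref{lem:normal}(1) there is no $H$-selector. Suppose that $\xi$ is a $G$-selector, and put
$$\Xi(f):=\{\xi(f')\mid f'\in\M,\ f'\equiv_H f\}.$$
By Lemma~\ref{lem:normal}(2) we have $\Xi(f^\pi)=\pi[\Xi(f)]$. Hence $\Xi$ is an $H$-weighting in $(\{0,1\},\vee)$, and it is unbounded by Lemma~\ref{lem:bounded}.

Fix $m$. Taking minors, we find for every non-empty $Z\subseteq\{0,1\}^m$ some $f_Z\in\M$ with variables $\{0,1\}^m$ and $\Xi(f_Z)=Z$. Let $\pi_1,\dots,\pi_m\colon\{0,1\}^m\to\{0,1\}$ be the projections. We claim that $(f_Z^{\pi_j})_j\equiv_G(f_{Z'}^{\pi_j})_j$ implies $Z=Z'$. Let $z\in Z'$, and pick $g\equiv_H f_{Z'}$ in $\M$ with $\xi(g)=z$. Lemma~\ref{lem:normal}(2) yields $f'\equiv_H f_Z$ with $(f')^{\pi_j}\equiv_G g^{\pi_j}$ for all $j$. Then $\pi_j(\xi(f'))=\pi_j(z)$ for all $j$, so $z=\xi(f')\in Z$. The claim follows by symmetry.

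We have found $2^{2^m}-1$ inequivalent tuples of binary minors. For large $m$ this contradicts~\eqref{eq:count}.
\end{proof}

\section{Types of Minors and Invariant Components}\label{sect:components}

In this section and the next, assume that $\Gamma$ has a pseudo-Siggers polymorphism. Fix a prime $p>p_0$ and a non-empty finite set $F\subseteq\Gamma$ which is closed under $\rho_1,\dots,\rho_r$. By $\omega$-categoricity, every finite set is contained in such a set.

\subsection{The complex of types}
Let $Y_0\subseteq F^p$ consist of the constant tuples. For $1\leq i\leq p$, let $Y_i\subseteq F^p$ consist of the tuples $(x,\dots,x,y,x,\dots,x)$ with $y\neq x$ in position $i$. These sets are pairwise disjoint; let $Y$ be their union. Let $S$ be the set of restrictions to $Y$ of those $p$-ary polymorphisms $w$ which are injective on $P^p$ and satisfy $\hat w(x)=x$ for $x\in F$. It is invariant under $H_F$, and non-empty by Lemma~\ref{lem:normal}.

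The \emph{$i$-th block} of $s\in S$ is its restriction to $Y_i$, viewed as a tuple indexed by the pairs $(x,y)$ of distinct elements of $F$. Let $T$ be the finite set of $G_F$-orbits of all tuples over $\Gamma$ with this index set. Let $\tau(s)\in T^p$ list the orbits of the blocks of $s$, and put $R:=\tau[S]$. The relation $R$ is invariant under the cyclic shift $\sigma$. Our aim is to show that it contains a constant tuple.

Call two elements of $S$ \emph{neighbours} iff they differ in at most one block. The next lemma is the only place where (B1) and (B2) are used.

\begin{lem}\label{lem:moves}
There is a number $\ell$ such that for all $s\in S$ and $\gamma\in G_F$, one can pass from $s$ to $\gamma s$ in at most $\ell$ steps between neighbours.
\end{lem}
\begin{proof}
Extend the notion of neighbours to $HS$, requiring agreement outside one $Y_i$ with $i\geq1$. The connected component $e$ of $s$ is then an imaginary, and it is contained in $S$. For $1\leq i\leq p$, an automorphism of $\Gamma$ which fixes $s[Y\setminus Y_i]$ pointwise sends $s$ to a neighbour, and so it fixes $e$.

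Polymorphisms commute with the $\rho_j$, and each $\rho_j$ maps $Y\setminus Y_i$ into $(Y\setminus Y_i)\cap P^p$. By (B1), $e$ is therefore algebraic over $s[(Y\setminus Y_i)\cap P^p]\subseteq P$. Since $s$ is injective on $Y\cap P^p$, the intersection of these $p$ sets is contained in $F$. By (B2), $e$ has a finite $G_F$-orbit, and by extreme amenability $G_F$ fixes $e$. So $s$ and $\gamma s$ are connected. Their distance depends only on the $G_F$-orbit of the pair, and there are finitely many such orbits.
\end{proof}

Let $K$ be the simplicial complex with vertex set $R$ whose simplices are the non-empty $U\subseteq R$ such that the product of the $p$ projections of $U$ is contained in $R$. If $s,s'$ are neighbours, then $\{\tau(s),\tau(s')\}$ is a simplex. An \emph{operation on} a simplicial complex is an operation on its vertices which maps every product of simplices onto a simplex. Any operation on $T$ which preserves $R$ induces an operation on $K$ which commutes with $\sigma$.

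For $f\in\M$ choose $\gamma_f\in G$ such that $\gamma_f\hat f$ is the identity on $F$. For $s_1,\dots,s_n\in S$ put
$$f[s_1,\dots,s_n]:=\gamma_f f(s_1,\dots,s_n).$$
This is an element of $S$, because $f$ preserves $\neq$ on $P$. Two elements of $S$ in the same $G$-orbit are in the same $G_F$-orbit. Hence $\tau(f[s_1,\dots,s_n])$ does not depend on the choice of $\gamma_f$, depends on $f$ only up to $\equiv_G$, and satisfies
\begin{equation}\label{eq:diag}
\tau(f[s,\dots,s])=\tau(s),\qquad \tau(f[\gamma s_1,\dots,\gamma s_n])=\tau(f[s_1,\dots,s_n])\quad(\gamma\in G_F).
\end{equation}

Apply (F3) to $\gamma_ff$, with $L=(G_F)^n$ and $L'=G_F$. The resulting function induces an operation $f^T$ on $T$ with the following property: for every finite $A\subseteq\Gamma$ there are $\alpha_1,\dots,\alpha_n\in G_F$ such that
\begin{equation}\label{eq:canon}
\tau(f[\alpha_1s_1,\dots,\alpha_ns_n])=f^T(\tau(s_1),\dots,\tau(s_n))
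\end{equation}
for all $s_1,\dots,s_n\in S$ with values in $A$. In particular, $f^T$ preserves $R$. We fix one such operation for each $f$. The assignment $f\mapsto f^T$ need not respect minors.

Let $Q$ be the set of connected components of $K$, and let $f^Q$ be the operation which $f^T$ induces on $Q$.

\begin{lem}\label{lem:Q}
For all $s_1,\dots,s_n\in S$, the operation $f^Q$ sends the components of $\tau(s_1),\dots,\tau(s_n)$ to the component of $\tau(f[s_1,\dots,s_n])$. Consequently, $f^Q$ is idempotent and depends only on the $\equiv_G$-class of $f$, and $f\mapsto f^Q$ respects minors.
\end{lem}
\begin{proof}
Replacing one argument of $f[s_1,\dots,s_n]$ by a neighbour replaces the value by a neighbour. So by Lemma~\ref{lem:moves}, the $\alpha_i$ in~\eqref{eq:canon} do not affect the component.
\end{proof}

\subsection{A fixed point theorem}
An idempotent algebra is \emph{Taylor} iff its clone has no homomorphism to the clone of projections on a two-element set. This property passes to subalgebras and quotients. A finite idempotent Taylor algebra $\A$ has a cyclic term of every prime arity larger than $|A|$~\cite{BartoKozik}. We cannot apply this to $Q$, whose size depends on $F$ and $p$, and need the following version.

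\begin{prop}\label{prop:fixed}
Let $\B$ be any algebra with at most $b$ elements, and let $\Q\in\HSP(\B)$ be a finite idempotent Taylor algebra. Let $\sigma$ be an automorphism of $\Q$ with $\sigma^p=\id$, where $p>b^{b^2}$ is prime. Then $\sigma$ has a fixed point.
\end{prop}

We recall what we need from tame congruence theory~\cite{HM}. A finite simple algebra $\A$ has one of the types $\mathbf 1,\dots,\mathbf 5$.
\begin{itemize}
\item In types $\mathbf 1$ and $\mathbf 2$, it is abelian, and hence generated by any two distinct elements~\cite{Valeriote}.
\item In types $\mathbf 3$ and $\mathbf 4$, if $\A\in\HSP(\B)$ with $\B$ finite, then $\A$ is a quotient of a subalgebra of $\B$~\cite[Chapter~14]{HM}.
\item In type $\mathbf 5$, the \emph{minimal sets} are the two-element ranges of unary polynomials. Any two distinct elements are separated by a unary polynomial with such a range. A unary polynomial which is injective on a minimal set has a polynomial inverse there. On a minimal set $U$, the polynomials preserving $U$ induce exactly the polynomials of a meet semilattice $\{0_U,1_U\}$. There is a compatible partial order on $\A$ with $0_U<1_U$ for all $U$~\cite[Theorems~2.8 and~5.26]{HM}.
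\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Take a counterexample of minimal size. It has no proper non-empty $\sigma$-invariant subalgebra. It also has no $\sigma$-invariant congruence besides the two trivial ones, since a fixed point in the quotient would be such a subalgebra.

Let $\theta$ be a maximal congruence and $\A:=\Q/\theta$. The map $x\mapsto(\sigma^i(x)/\theta)_{i\in\Zp}$ has a $\sigma$-invariant kernel. It thus identifies $\Q$ with a subdirect power of $\A$ on which $\sigma$ acts as the shift. If $|A|<p$, then $\A$ has a cyclic term $c$ of arity $p$, and $c(x,\sigma x,\dots,\sigma^{p-1}x)$ is a fixed point. So $|A|>b^{b^2}$. As $2$-generated algebras in $\HSP(\B)$ have at most $b^{b^2}$ elements, $\A$ has type $\mathbf 5$. We show that the product order on $\Q$ is not equality. We will use that a polynomial of $\A$, at any chosen coordinate, lifts to a polynomial of $\Q$.

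Choose distinct $x,y$ in $\Q$ such that the set $I$ of coordinates where they differ is minimal under inclusion. Two elements which agree outside $I$ are then either equal or different at every coordinate in $I$. We may assume that $0\in I$ and, after applying a polynomial, that $(x_0,y_0)=(0_U,1_U)$ for a minimal set $U$. Among the unary polynomials $e=(e_i)_i$ of $\Q$ such that $e_0$ is the identity on $U$, choose one which minimizes $\sum_{i\in I}|e_i[A]|$. Then $e(x)$ and $e(y)$ differ throughout $I$.

Suppose that $|e_i[A]|>2$ for some $i\in I$. Take a polynomial $h$ such that $h_i$ has a two-element range and separates $e_i(x_i)$ from $e_i(y_i)$. Then $he(x)$ and $he(y)$ also differ at coordinate $0$, so $h_0$ is injective on $U$. If $h'$ is a polynomial such that $h'_0h_0$ is the identity on $U$, then $h'he$ contradicts the choice of $e$. So $U_i:=e_i[A]$ is a minimal set for all $i\in I$. Replacing $x,y$ by $e(x),e(y)$, we have $U_i=\{x_i,y_i\}$.

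Let $m$ be a binary polynomial of $\Q$ which induces the meet on $U$ at coordinate $0$. The elements $em(x,x)$, $em(x,y)$, and $em(y,x)$ agree outside $I$ and at $0$, so they are equal. The element $em(y,y)$ differs from them at $0$, and hence throughout $I$. On a two-element semilattice, the only polynomial with such a pattern of values is the meet, and the exceptional argument is $(1,1)$. Thus $(x_i,y_i)=(0_{U_i},1_{U_i})$ for all $i\in I$, and $x<y$.

The connected components of the order on $\Q$ form a $\sigma$-invariant congruence, so the order is connected. By~\cite{LZ}, a finite connected poset compatible with an idempotent Taylor algebra has trivial homotopy groups. Its order complex therefore has Euler characteristic $1$. Counting chains modulo $p$, we see that $\sigma$ leaves a non-empty chain invariant. It fixes the elements of this chain, a contradiction.
\end{proof}

\begin{prop}\label{prop:component}
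Some connected component of $K$ is invariant under $\sigma$.
\end{prop}
\begin{proof}
For an $n$-ary $f\in\M$ and $u_1,\dots,u_n\in\M$ of a common arity $m$, define
$$u'_j(x_1,\dots,x_m):=\hat u_1\cdots\hat u_{j-1}\,u_j(\hat u_{j+1}\cdots\hat u_nx_1,\dots,\hat u_{j+1}\cdots\hat u_nx_m)$$
and $f\langle u_1,\dots,u_n\rangle:=f(u'_1,\dots,u'_n)$. Then $u'_j\equiv_G u_j$, and all $u'_j$ have the same diagonal. The operation $f\langle u_1,\dots,u_n\rangle$ is the minor of $f*u_1*\dots*u_n$ along $(j,i_1,\dots,i_n)\mapsto i_j$. It therefore lies in $\M$, and its $\equiv_G$-class depends only on those of the $u_j$. Also,
$$f\langle u_1,\dots,u_n\rangle^\pi=f\langle u_1^\pi,\dots,u_n^\pi\rangle.$$

In this way the $\equiv_G$-classes of binary members of $\M$ form an algebra $\B$ with one operation for every $f\in\M$. By~\eqref{eq:count} it has at most $b$ elements. To each $p$-ary $w\in\M$ which is injective on $P^p$, associate the tuple of classes of its $p$ minors $w(x,\dots,y,\dots,x)$. These tuples form a non-empty shift-invariant subalgebra ${\bf C}$ of $\B^p$.

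The tuple associated with $w$ determines $\tau(\gamma_ww|_Y)$. So we obt a map ${\bf C}\to Q$ which commutes with the shift, and we claim that it is a homomorphism to $(Q;(f^Q)_{f\in\M})$. Given $w_1,\dots,w_n$, a single $\gamma\in G$ makes the diagonals of all $\gamma w'_j$ the identity on $F$. Then $s_j:=\gamma w'_j|_Y$ is in the $G_F$-orbit of $\gamma_{w_j}w_j|_Y$. Since $f$ is diagonally canonical, $f[s_1,\dots,s_n]$ is in the $G$-orbit of $f\langle w_1,\dots,w_n\rangle|_Y$. The claim now follows from Lemma~\ref{lem:Q}.

The image of this homomorphism is a finite, idempotent, $\sigma$-invariant algebra in $\HSP(\B)$. It is Taylor: by Lemma~\ref{lem:Q}, a homomorphism from its clone to the projections would give a $G$-selector, contrary to Proposition~\ref{prop:selector}. Apply Proposition~\ref{prop:fixed}.
\end{proof}

\section{Degrees and Constant Tuples}\label{sect:degrees}

\subsection{Degrees of equivariant operations}
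A \emph{line in direction $i$} of an operation $\varphi$ on a complex is a self-map obtained by fixing all arguments except the $i$-th. Recall that two simplicial maps $u,v$ are \emph{contiguous} iff $u[U]\cup v[U]$ is a simplex for every simplex $U$, and that contiguous maps are homotopic. On a connected complex, all lines of $\varphi$ in one direction are therefore homotopic.

\begin{prop}\label{prop:degree}
Let $C$ be a finite connected simplicial complex, and let $\sigma$ be an automorphism of prime order $p$ which leaves no simplex invariant. There are a number $N$ and a homotopy invariant function $\deg$ from the self-maps of $|C|$ to $\Fp$, vanishing on constant maps, with the following property. If $\varphi$ is an operation on $C$ which commutes with $\sigma$, and $\deg_i\varphi$ is the degree of its lines in direction $i$, then
\begin{enumerate}
\item $\sum_i\deg_i\varphi=1$;
\item $\deg_i\varphi\neq0$ for at most $N$ indices $i$.
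\end{enumerate}
\end{prop}
\begin{proof}
All chains are singular chains over $\Fp$. Let $\Lambda$ be the group algebra of $\langle\sigma\rangle$ over $\Fp$, and let $E$ be the periodic free $\Lambda$-resolution of $\Fp$. It has one generator $\epsilon_j$ in each degree, with $\partial\epsilon_j=(\sigma-1)\epsilon_{j-1}$ for odd $j$ and $\partial\epsilon_j=(1+\sigma+\dots+\sigma^{p-1})\epsilon_{j-1}$ for even $j>0$. A \emph{$d$-ladder} in a $\langle\sigma\rangle$-space $X$ is an augmentation-preserving $\Lambda$-chain map $z$ from $E_{\leq d}$ to the chains of $X$. It extends to a $(d+1)$-ladder if and only if the class
$$o(z):=[z(\partial\epsilon_{d+1})]\in H_d(X)$$
is zero.

The space $|C|$ is connected, so it has a $1$-ladder. The action on $|C|$ is free, so its chain complex is free over $\Lambda$ and has an augmentation-preserving chain map to $E$. The composite of this map with a $d$-ladder is chain homotopic to the inclusion of $E_{\leq d}$. The differentials of $E\otimes_\Lambda\Fp$ vanish, and hence the ladder sends $\epsilon_d$ to a non-zero class in $H_d(|C|/\langle\sigma\rangle)$. Thus $d\leq\dim C$.

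Let $d\geq1$ be maximal such that $|C|$ has a $d$-ladder. The $d$-ladders form an affine space, so their classes $o(z)$ form an affine subspace of $H_d(|C|)$ which avoids $0$. Choose a linear form $\lambda$ with constant value $1$ on this subspace, fix a $d$-ladder $z$, and put
$$\deg u:=\lambda(u_*o(z)).$$

(1) There is an equivariant diagonal approximation $D\colon E\to E\otimes E$ such that, for $j\geq1$, the components of $D\epsilon_j$ in bidegrees $(j,0)$ and $(0,j)$ are $\epsilon_j\otimes\sigma^{a}\epsilon_0$, for some $a$, and $\epsilon_0\otimes\epsilon_j$~\cite[Section~V.1]{Brown}. Let $z',z''$ be $d$-ladders in path-connected spaces $X',X''$. Composing $D$ with $z'\otimes z''$ and the cross product gives a $d$-ladder in $X'\times X''$. Its class is represented by the image of $\partial D\epsilon_{d+1}$. All but the two extreme components of $D\epsilon_{d+1}$ lie in $E_{\leq d}\otimes E_{\leq d}$, and contribute boundaries. So the class is $o(z')\times[\mathrm{pt}]+[\mathrm{pt}]\times o(z'')$.

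By induction, $|C|^n$ has a $d$-ladder whose class is the sum of the images of $o(z)$ under the $n$ coordinate inclusions. The multilinear extension of $\varphi$ is an equivariant map $|C|^n\to|C|$, and sends this ladder to a $d$-ladder in $|C|$. Applying $\lambda$ to its class proves (1).

(2) Suppose that $m$ directions have non-zero degree, and fix the other arguments of $\varphi$. Let $\Sigma$ be the connected poset of simplices of $C$, and let $h:=|\Sigma|$. Define a monotone map $\Phi\colon\Sigma^m\to\Sigma$ by $\Phi(U_1,\dots,U_m):=\varphi[U_1\times\dots\times U_m]$. However we fix $m-1$ arguments, $\Phi$ is not constant in the remaining one. Otherwise a line of $\varphi$ would map all of $C$ into one simplex, and would have degree $0$.

Call a pair of elements of $\Sigma^m$ \emph{sensitive} iff they differ in exactly one coordinate, are comparable there, and have different values under $\Phi$. Since $\Sigma$ is connected, there are at least $mh^{m-1}$ sensitive pairs. For fixed $U\subsetneq V$, partition $\Sigma^m$ into cubes $\{U,V\}^J$, with the coordinates outside $J$ fixed at values other than $U,V$. Consider such a cube of dimension $t$, and let $\nu(x)$ be the number of entries $V$ of $x$. The cardinality $|\Phi|$ is monotone, at most $h$, and increases along every sensitive pair. By summing its increments over all edges and using the Cauchy--Schwarz inequality, we see that the number of sensitive pairs in the cube is at most
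$$\sum_x|\Phi(x)|\,(2\nu(x)-t)\leq h\,2^t\sqrt t .$$
Summing over all cubes and all $U,V$ gives $mh^{m-1}\leq h^{m+3}\sqrt m$. So $m\leq N:=h^8$.
\end{proof}

\subsection{Degrees respect minors}
Let $C$ be the component of $K$ given by Proposition~\ref{prop:component}, and fix $s^0\in S$ with $\tau(s^0)$ in $C$. Since $f^Q$ is idempotent, every $f^T$ restricts to an operation on $C$.

Call a map $\psi\colon R\to R$ \emph{coordinatewise} iff $\psi(v)_i=\psi_i(v_i)$ for maps $\psi_i$ defined on the projections of $R$. Such a map is simplicial. Two such maps with $\psi_i=\psi'_i$ for all but one $i$ are contiguous, by the definition of $K$.

Let $f\in\M$, and let $J$ be a non-empty set of its variables. For $t\in S$ and a family $\bar s$ in $S$ indexed by the other variables, write $f[t;\bar s]$ for the value with $t$ substituted for all variables in $J$. A \emph{$J$-section of $f$} is a coordinatewise map $\psi\colon R\to R$ with the following property: for every finite $A\subseteq\Gamma$ there is a family $\bar s$ of elements of the orbit $G_Fs^0$ such that
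$$\tau(f[t;\bar s])=\psi(\tau(t))\qquad\text{for all $t\in S$ with values in $A$.}$$
If $g=f^\pi$ and $J=\pi^{-1}(j)$, then the line
\begin{equation}\label{eq:line}
v\mapsto g^T(\tau(s^0),\dots,\tau(s^0),v,\tau(s^0),\dots,\tau(s^0))
\end{equation}
in direction $j$ is a $J$-section of $f$. To see this, use~\eqref{eq:canon} for $g$, and then apply $\alpha_j^{-1}$ to all arguments, as~\eqref{eq:diag} permits. In particular, $J$-sections exist.

The following lemma connects the different canonizations.

\begin{lem}\label{lem:sections}
Any two $J$-sections of $f$ are homotopic.
\end{lem}
\begin{proof}
Let $\psi,\psi'$ be $J$-sections. Let $n$ be the arity of $f$, and put $M:=n\ell$, with $\ell$ as in Lemma~\ref{lem:moves}. Choose a finite $A_0$ such that every element of $R$ is $\tau(t)$ for some $t\in S$ with values in $A_0$. Let $A$ be the set given by (F4) for $A_0$, for tuples of the length of a block, and for $|T|^{p(M+1)}$ colours. Let $\bar s,\bar s'$ be the families which realize $\psi,\psi'$ on $A$.

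By Lemma~\ref{lem:moves}, there are families $\bar s=\bar s^{\,0},\bar s^{\,1},\dots,\bar s^{\,M}=\bar s'$ in $S$ such that in each step one member is replaced by a neighbour. It is essential here that $M$ does not depend on $A$. For a tuple $a$ over $A$ of the length of a block, let $c^j_i(a)\in T$ be the orbit of the tuple obtained by applying $\gamma_ff$ to $a$ at the variables in $J$, and to the $i$-th blocks of the members of $\bar s^{\,j}$ at the others. By the choice of $A$, there is $\gamma\in G_F$ such that $\gamma A_0\subseteq A$ and, over $\gamma A_0$, all $c^j_i(a)$ depend only on the orbit of $a$.

It follows that for every $j$ the rule
$$\psi^j(\tau(t)):=\tau(f[t;\bar s^{\,j}]),\qquad t\in S\text{ with values in }\gamma A_0,$$
defines a coordinatewise map $R\to R$. We have $\psi^0=\psi$ and $\psi^M=\psi'$. Consecutive maps differ in at most one coordinate, and so they are contiguous.
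\end{proof}

\begin{prop}\label{prop:constant}
The relation $R$ contains a constant tuple.
\end{prop}
\begin{proof}
Suppose not. A $\sigma$-invariant simplex of $K$ would have $p$ equal projections, whose product contains a constant tuple. So Proposition~\ref{prop:degree} applies to $C$.

The sections~\eqref{eq:line} preserve $C$. By Lemma~\ref{lem:sections}, all $J$-sections of $f$ therefore preserve $C$ and have the same degree on it. Denote this degree by $\mu_J(f)$, and put $\mu(f)_i:=\mu_{\{i\}}(f)=\deg_if^T$.

Let $J_1,\dots,J_m$ be a partition of the variables of $f$, and let $g$ be the corresponding minor. By~\eqref{eq:line} and Proposition~\ref{prop:degree}(1),
$$\mu_{J_1}(f)+\dots+\mu_{J_m}(f)=\sum_j\deg_jg^T=1.$$
Compare the partition into singletons with the partition into $J$ and singletons. We obtain
$$\mu_J(f)=\sum_{i\in J}\mu(f)_i.$$
Now let $\pi$ be arbitrary. If $j$ is in the range of $\pi$, then $\mu(f^\pi)_j=\mu_{\pi^{-1}(j)}(f)$ by~\eqref{eq:line}. If it is not, then $f^\pi$ does not depend on the variable $j$. Its $\{j\}$-sections are then constant, and $\mu(f^\pi)_j=0$. Finally, $\equiv_G$-equivalent members of $\M$ have the same sections.

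Thus $\mu$ is a $G$-weighting in $(\Fp,+)$, and it is bounded by Proposition~\ref{prop:degree}(2). Lemma~\ref{lem:bounded} gives a $G$-selector, which contradicts Proposition~\ref{prop:selector}.
\end{proof}

\subsection{From local to global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\Rightarrow(3)$. The number $p_0$ depends only on $\Delta$. Fix a prime $p>p_0$, and exhaust $\Gamma$ by finite sets $F_1\subseteq F_2\subseteq\cdots$ which are closed under the $\rho_i$. By Proposition~\ref{prop:constant} there are $p$-ary polymorphisms $w_j$, injective on $P^p$, such that the restrictions to $F_j^2$ of the $p$ minors in~\eqref{eq:wnu} lie in one $G$-orbit. By (F1), a subsequence converges modulo $G$ to a polymorphism $w$. It is injective on $P^p$, and its $p$ minors are $\equiv_G$-equivalent. Now (F2) provides $e_1,\dots,e_p$.

$(3)\Rightarrow(2)$ holds because self-embeddings of $\Delta$ are endomorphisms of $\Gamma$.

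$(2)\Rightarrow(1)$. This implication is known. Let $F$ be finite, and assume~\eqref{eq:wnu}. After replacing $w$ by $hw$ and each $e_i$ by $e_ih^{-1}$, for a suitable $h\in H$, the map $\hat w$ fixes $F$ pointwise. The $e_i$ then agree on $F$, and after composing them with a common automorphism they fix $F$ as well. So the stabilizer of $F$ satisfies~\eqref{eq:wnu}, and has no homomorphism to the projections. Apply the theorem of Barto and Pinsker quoted in the introduction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:injective}]
The expansion $(\Gamma,\neq)$ is again a model-complete core and a reduct of $\Delta_0$. It retains the injective pseudo-Siggers polymorphism $s$. We check that $P=\Gamma$ and $\rho_1=\id$ form a convex basis. Condition (B1) is trivial, and $s(x,y,\dots,y)$ witnesses (B3).

In $\Delta_0$, every imaginary is interalgebraic with a finite set, and that set is contained in each finite set over which the imaginary is algebraic. So $\Delta_0$ satisfies (B2). Let $e$ be an imaginary of $\Gamma$ which is algebraic over $A$ and over $A'$, and let $h\in\Aut(\Gamma)$ fix $A\cap A'$ pointwise. Then $he$ is algebraic over $hA$ and over $hA'$ in $\Gamma$, and hence also in $\Delta_0$. It is therefore algebraic over $A\cap A'$ in $\Delta_0$. By $\omega$-categoricity, only finitely many imaginaries of the sort of $e$ have this property. This proves (B2) for $\Gamma$, and Theorem~\ref{thm:main} applies.
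\end{proof}

\section{Weak Near-Unanimity Examples}\label{sect:examples}

\subsection*{Example 1}
Standard choices for $\Delta_0$ in Corollary~\ref{cor:injective} are the order of the rationals, the generic permutation, and the random graph, the Henson graphs, and the random uniform hypergraphs, each with or without a generic linear order. The corollary requires no knowledge of their reducts, and $\Gamma$ may have an infinite signature.

\subsection*{Example 2}
The conclusion of Theorem~\ref{thm:main} cannot be strengthened to pseudo-cyclic polymorphisms, as it can for finite structures. Suppose that $\Gamma$ has a strict linear order $<$ and $\neq$ among its relations, and that
$$e_1c(x_1,\dots,x_n)=e_2c(x_2,\dots,x_n,x_1)$$
for some $n\geq2$. Apply $c$ to the $n$ rotations of an injective tuple. The values $c_1,\dots,c_n$ are distinct since $c$ preserves $\neq$. The identity shows that $c_i<c_{i+1}$ holds for all $i$ modulo $n$ or for none, which is impossible.

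For an infinite $\Gamma$ of this kind, the canonical polymorphisms therefore cannot form a Taylor algebra on types: cyclic terms of that algebra would lift to pseudo-cyclic polymorphisms~\cite{BartoKozik,BPP}. The pseudo-WNU polymorphisms of Theorem~\ref{thm:main} thus cannot be obtained by lifting identities from the types.

\subsection*{Example 3}
The bound $p_0$ has to depend on $\Delta$. For a prime $q$, expand ${\mathbb Z}_q$ by all constants and the graph of $x-y+z$. This is a finite core with a Siggers polymorphism. Its polymorphisms are the maps $\sum a_ix_i$ with $\sum a_i=1$, and none of arity $q$ is a WNU.

\section{Discussion}\label{sect:discussion}

Two restrictions separate Theorem~\ref{thm:main} from the question for all reducts of finitely homogeneous structures.

The first is the convex basis. Through Lemma~\ref{lem:moves}, it lets us move a tuple of minors through its orbit one minor at a time. This can fail when several minors are forced to share an element or an imaginary which is not determined by the diagonal. For example, in the relation on ${\mathbb Q}$ stating that the minimum of three numbers is attained exactly twice, the minimum cannot be changed one coordinate at a time. Branching points of trees are shared in a similar way. Our argument does not cover such cores, although some of them are known to have pseudo-WNU polymorphisms by classification.

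The second is the Ramsey property, which we use both for the bound on $p$ and for the definition of degrees. A recent preprint constructs a finitely bounded homogeneous structure without a precompact Ramsey expansion~\cite{NoRamsey}, so this hypothesis cannot be regarded as automatic.

Finally, Proposition~\ref{prop:degree} needs a group of prime order. We do not know which other arities of pseudo-WNU polymorphisms must occur under the hypotheses of Theorem~\ref{thm:main}.

\end{document}
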